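\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}^{n-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Alexandrov--Fenchel Inequality\\ in the Weighted Brunn--Minkowski Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Alexandrov--Fenchel inequalities for mixed measures of every order. Given a smooth density and a cone of directions, we characterize when the mixed measures of convex bodies are non-negative and log-concave up to a prescribed order: this happens if and only if the directional derivatives of the density have the same properties. For the Gaussian measure and smooth bodies, we show that the Alexandrov--Fenchel inequality holds as soon as the weighted mixed surface area measures are non-negative. For arbitrary convex bodies it holds after an exponential tilt, whose size is given by the largest zero of a Hermite polynomial. Consequences include Brunn--Minkowski inequalities for the Gaussian surface area and sharp quermassintegral inequalities for homogeneous weights.
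\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Background}

The Brunn--Minkowski inequality says that volume is log-concave with respect to Minkowski addition. The Alexandrov--Fenchel inequality says that this concavity survives differentiation: the mixed volume $V(K[n-k],L_1,\dots,L_k)$ is again a log-concave function of $K$. We refer to Schneider \cite{Sch} for the classical theory.

For measures other than volume, the first statement is well understood. By the theorems of Pr\'ekopa, Leindler and Borell \cite{Bor}, a measure with a density is log-concave exactly when its density is. On symmetric convex bodies more is true. The Gaussian measure is $1/n$-concave there, as asked in \cite{GZ} and proved in \cite{EM}. This was extended to rotationally invariant measures in \cite{CR}, and the recent preprint \cite{OAI} on the logarithmic Brunn--Minkowski conjecture covers all even log-concave measures.

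The derivatives of a measure along Minkowski sums are its \emph{mixed measures}. Those of first order were named by Livshyts \cite{Liv}. Fradelizi, Langharst, Madiman and Zvavitch \cite{FLMZ1,FLMZ2} introduced those of second order and proved weighted versions of the inequalities of Minkowski and Fenchel. These inequalities express the concavity of the measure itself. A counterpart of the Alexandrov--Fenchel inequality has been missing, and there is a visible obstacle: Gaussian mixed measures can be negative \cite{FLMZ1}; see also \cite{LZ}. Our aim is to supply this counterpart.

Throughout, $n\ge2$, the set $\Omega\subset\R^n$ is open and convex, and $\mu$ is a measure on $\Omega$ with a positive $C^\infty$ density $\phi$. For compact convex sets $K\subset\Omega$ and $L_1,\dots,L_k\subset\R^n$, put
\begin{equation}\label{eq:def}
\mu(K;L_1,\dots,L_k)=\frac{\partial^k}{\partial t_1\cdots\partial t_k}\,\mu(K+t_1L_1+\dots+t_kL_k)\Big|_{t=0}.
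\end{equation}
These one-sided derivatives always exist (Lemma~\ref{l:exist}). For the Lebesgue measure and $k\le n$, \eqref{eq:def} equals $\frac{n!}{(n-k)!}V(K[n-k],L_1,\dots,L_k)$. Writing $\cL=(L_1,\dots,L_k)$, the \emph{Alexandrov--Fenchel inequality for $\mu$} is
\begin{equation}\label{eq:AF}
\mu(K;M,L_0,\cL)^2\ \ge\ \mu(K;M,M,\cL)\,\mu(K;L_0,L_0,\cL).
\end{equation}
A function $G\ge0$ of convex sets is \emph{log-concave} if $G((1-t)K+tK')\ge G(K)^{1-t}G(K')^t$ for $0<t<1$.

\subsection{Borell's theorem for mixed measures}

Our first result extends the characterization of log-concave measures to derivatives of every order.

\begin{thm}\label{t:main}
Let $C\subset\R^n$ be a convex cone with non-empty interior and let $m\ge2$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $y_1,\dots,y_k\in C$, the function $\partial_{y_1}\cdots\partial_{y_k}\phi$ is non-negative on $\Omega$ if $0\le k\le m$, and log-concave if $0\le k\le m-2$.
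\item[(ii)] For all compact convex $L_1,\dots,L_k\subset C$, the function $K\mapsto\mu(K;L_1,\dots,L_k)$ is non-negative on compact convex subsets of $\Omega$ if $0\le k\le m$, and log-concave if $0\le k\le m-2$.
\end{enumerate}
Under these conditions, \eqref{eq:AF} holds for $k\le m-2$ and all compact convex sets $K\subset\Omega$, $L_0,\dots,L_k\subset C$ and $M\subset\R^n$.
\end{thm}

The case $\phi=1$, $C=\R^n$ is the classical Alexandrov--Fenchel inequality. Condition (i) holds for all $m$ if $\phi$ is a Lorentzian polynomial on the positive orthant \cite{BH}, or a hyperbolic polynomial on its cone \cite{Gar}, such as the determinant on positive definite matrices. It also holds on the orthant for $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ with real exponents $\alpha_i\ge m-1$. Sharp quermassintegral inequalities and a B\'ezout-type inequality follow in Section~\ref{s:cons}.

\subsection{The Alexandrov--Fenchel inequality for the Gaussian measure}

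If $C=\R^n$, then (i) forces $\phi$ to be constant. This agrees with the theorem of \cite{FLMZ2} that only multiples of volume are supermodular on all convex bodies. So the standard Gaussian measure $\gamma_n$ needs a different hypothesis, and we show that a sign condition is enough.

Call a convex body \emph{smooth} if its support function is $C^\infty$ on $\s$ and its radii of curvature are positive. The weighted surface area measure $S^\mu_K$ of a smooth body has density $\phi(\nabla h_K)\det D^2h_K$ on the sphere. A smooth body $L$ with the origin in its interior is \emph{$d$-admissible at $K$} if the signed measures
$$\frac{d^j}{dt^j}S^\mu_{K+tL}\Big|_{t=0},\qquad 1\le j\le d,$$
are non-negative. It is \emph{strictly} $d$-admissible if their densities are positive. For $j=1$ this measure is $n-1$ times the weighted mixed surface area measure of \cite{FLMZ1}. For volume the sign condition is automatic.

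\begin{thm}\label{t:gauss}
Let $\mu=\gamma_n$, let $k\ge1$, and let $L_0,\dots,L_k$ be $(k+1)$-admissible at a smooth body $K$. Then \eqref{eq:AF} holds for every compact convex set $M$. If the $L_i$ are strictly admissible and $M$ is smooth, equality holds if and only if $M$ is a dilate of $L_0$.
\end{thm}

For $k=1$, the inequality holds for every log-concave $\phi$ (Theorem~\ref{t:rr}).

Let $B$ be the Euclidean unit ball, and consider the Gaussian quermassintegrals
$$W_k(K)=\frac{d^k}{dt^k}\gamma_n(K+tB)\Big|_{t=0}.$$
Thus $W_1(K)=\gamma_n^+(\partial K)$ is the Gaussian surface area of a convex body $K$. Let $\mathcal K_R$ be the class of compact convex subsets of $RB$ that are Minkowski summands of $RB$. Its smooth members are the smooth bodies in $RB$ whose radii of curvature are at most $R$.

\begin{cor}\label{c:quer}
Let $k\ge1$, and suppose that the first $k+1$ derivatives of $r^{n-1}e^{-r^2/2}$ are non-negative at $r=R$. Then $W_k$ is log-concave on $\mathcal K_R$. Moreover, $W_k(K)\le W_k(w_KB)$ for all $K\in\mathcal K_R$, where $w_K$ is the mean of $h_K$ over $\s$.
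\end{cor}

For the Gaussian surface area, the hypothesis reads $R^2\le n-\frac12-\sqrt{2n-\frac74}$, and the log-concavity is false for $R^2>n-2$ (Section~\ref{s:rem}). In general, let $z_m$ be the largest zero of the Hermite polynomial $\He_m$, defined by $e^{bt-t^2/2}=\sum_m\He_m(b)t^m/m!$. For fixed $k$, fixed $c>z_{k+1}/\sqrt2$ and large $n$, one may take $R=\sqrt n-c$. So the corollary reaches the radii at which $\gamma_n$ is concentrated.

\subsection{Arbitrary convex bodies}

All assumptions on curvature can be removed by an exponential tilt. For $a\in\R$, let
$$\gamma_{n,a}(K;L_1,\dots,L_k)=\frac{\partial^k}{\partial t_1\cdots\partial t_k}\,e^{a(t_1+\dots+t_k)}\gamma_n(K+t_1L_1+\dots+t_kL_k)\Big|_{t=0}.$$

\begin{thm}\label{t:tilt}
Let $m\ge2$, $R>0$ and $a\ge R+z_m$. Consider compact convex sets $K\subset RB$ and $M,L_0,L_1,\ldots\subset B$. Then $\gamma_{n,a}(K;L_1,\dots,L_k)\ge0$ for $k\le m$. For $k\le m-2$, this quantity is log-concave in $K$, and \eqref{eq:AF} holds with $\gamma_{n,a}$ in place of $\mu$. If $a<R+z_m$, the non-negativity fails for some $k\le m$.
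\end{thm}

For example, $\gamma_n^+(\partial K)+(R+\sqrt3)\gamma_n(K)$ is log-concave on all convex bodies $K\subset RB$, in every dimension.

We now describe the closest earlier work. Densities that are products of linear forms reduce to the classical inequality in a higher dimension; see Kaveh and Khovanskii \cite{KK}. Condition (i) is a finite-order form of the strong log-concavity of Gurvits \cite{Gur} and of the Lorentzian property \cite{BH,BL}. Lemma~\ref{l:sum} adapts to smooth functions an argument known for polynomials \cite{ALOV,BH}. The spectral argument in Proposition~\ref{p:step} follows the Bochner method of Shenfeld and van Handel \cite{SvH}. G\aa rding cones were used for unweighted inequalities on the sphere in \cite{GMTZ}, and weighted mean convexity appears in the inequalities of Kolesnikov and Milman \cite{KM}.

The new difficulty is the lack of translation invariance. We split a body into a point and a body containing the origin. The point differentiates the density, so our induction lowers the order and changes the measure at the same time. In the spectral problem, that point becomes an extra state attached to the sphere.

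Section~\ref{s:mixed} develops mixed measures of higher order and the induction step. Section~\ref{s:char} proves Theorem~\ref{t:main} and its consequences. Section~\ref{s:gauss} treats the Gaussian measure, and Section~\ref{s:rem} discusses the hypotheses.

\section{Mixed Measures of Higher Order}\label{s:mixed}

\subsection{Existence and representation formulae}

We extend $g\in C^\infty(\s)$ to $\R^n\setminus\{0\}$ by $1$-homogeneity. We write $\nabla g(u)$ for its gradient and $D^2g(u)$ for its Hessian restricted to $u^\perp$. If $K$ is smooth and $|t|$ is small, then $h_K+tg$ is the support function of a smooth body $K_t$, and (see \cite{Liv,FLMZ1})
\begin{equation}\label{eq:first}
\frac{d}{dt}\mu(K_t)\Big|_{t=0}=\int_{\s}g\,\phi(\nabla h_K)\det D^2h_K\,du .
\end{equation}
This formula and the next lemma are linear in $\phi$, so they hold for smooth densities of any sign. The lemma is known in the theory of valuations \cite{Ale}; we include a proof.

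\begin{lem}\label{l:exist}
For compact convex $K\subset\Omega$ and $L_1,\dots,L_k\subset\R^n$, the function $f(t)=\mu(K+\sum t_iL_i)$ is $C^\infty$ on some cube $[0,\delta]^k$. The mixed measure \eqref{eq:def} is continuous in the Hausdorff metric, and it is symmetric and Minkowski linear in $L_1,\dots,L_k$.
\end{lem}

\begin{proof}
Choose $\delta$ so that the sets $K_t=K+\sum t_iL_i$ lie in the interior of a fixed compact subset of $\Omega$. If all the bodies are smooth, differentiate \eqref{eq:first}. Each derivative of $f$ of positive order is a sum of a fixed number of terms
$$\int_{\s}h_{L_i}(u)\,(\partial_{y_1}\cdots\partial_{y_r}\phi)(\nabla h_{K_t}(u))\,dS(u).$$
Here the vectors $y_1,\dots,y_r$ are among the $\nabla h_{L_j}(u)$, and $S$ is a mixed area measure of bodies among $K_t,L_1,\dots,L_k$. The mass of $S$ is bounded in terms of a ball containing these bodies. Hence each derivative of $f$ is bounded, uniformly over smooth bodies close to the given sets.

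Now approximate the given sets by smooth bodies. The functions $f$ converge pointwise, and so in $C^\infty([0,\delta]^k)$ by the Arzel\`a--Ascoli theorem. The bounds pass to the limit, and the same argument gives continuity. Symmetry and linearity hold for smooth bodies and also pass to the limit.
\end{proof}

It is useful to attach a number to each body. A \emph{pair} $\bL=(L,a)$ is identified with the set $L\times\{a\}\subset\R^n\times\R$. For pairs we define
$$\mu(K;\bL_1,\dots,\bL_k)=\frac{\partial^k}{\partial t_1\cdots\partial t_k}\,e^{\sum a_it_i}\mu\Big(K+\sum t_iL_i\Big)\Big|_{t=0}.$$
A body $L$ stands for the pair $(L,0)$. Inserting the argument $e=(0,1)$ does not change a mixed measure. For a point $w=(y,a)\in\R^n\times\R$, let $D_w=a+\partial_y$, and let $\mu_w$ have density $D_w\phi$. Differentiating a translation under the integral sign gives
\begin{equation}\label{eq:point}
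\mu(K;w,\bL_1,\dots,\bL_k)=\mu_w(K;\bL_1,\dots,\bL_k).
\end{equation}

Let $K$ be smooth. Through support functions, the mixed measures extend to symmetric multilinear forms on $\cV=C^\infty(\s)\times\R$, and \eqref{eq:point} remains valid there. For $u\in\s$, the \emph{jet} of $\xi=(g,a)\in\cV$ is $(\nabla g(u),D^2g(u),a)$. On the space of jets consider
$$\cF(x,W,s)=e^s\phi(x)\det W,\qquad q_u(v_1,\dots,v_j)=\partial_{v_1}\cdots\partial_{v_j}\cF\big(\nabla h_K(u),D^2h_K(u),0\big).$$
An element of $\cV$ inserted in $q_u$ stands for its jet, and $e$ also denotes $(0,0,1)$. Differentiating \eqref{eq:first} gives the representation formula
\begin{equation}\label{eq:rep}
\mu\big(K;(g,0),\xi_1,\dots,\xi_j\big)=\int_{\s}g(u)\,q_u(\xi_1,\dots,\xi_j)\,du .
\end{equation}
For $j=1$ this is the formula of \cite{FLMZ1}.

\subsection{Hyperbolic forms and Lorentzian densities}

A symmetric bilinear form $\cH$ is \emph{hyperbolic} if it is not positive definite on any plane. This property is preserved by pointwise limits. It implies
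\begin{equation}\label{eq:rcs}
\cH(\xi,\eta)^2\ge\cH(\xi,\xi)\cH(\eta,\eta)\qquad\text{whenever }\cH(\eta,\eta)\ge0 .
\end{equation}
Conversely, $\cH$ is hyperbolic if it is non-positive on a hyperplane.

Taking $\eta=e$, we see that a smooth $f>0$ on an open convex set is log-concave if and only if the Hessian of $e^sf(x)$ is everywhere hyperbolic. In the same way, the Pr\'ekopa--Leindler inequality shows that
\begin{equation}\label{eq:base}
\mu(K;\cdot,\cdot)\text{ is hyperbolic on $\cV$ if $\phi$ is log-concave and $K$ is smooth.}
\end{equation}
Note also that a smooth log-concave $f\ge0$ vanishes to infinite order at each of its zeros. Indeed, $\{f>0\}$ is open and convex, so each zero lies in a closed half-space that misses this set.

In the rest of this subsection, $f$ is smooth on an open convex subset of a finite-dimensional space $E$, and $D_v$ is defined as above for $v\in E\times\R$.

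\begin{lem}\label{l:sum}
Suppose that $f$ and $D_{v_1}f,\dots,D_{v_r}f$ are non-negative and log-concave, and that all the functions $D_{v_i}D_{v_j}f$ and $D_{v_i}D_{v_j}D_{v_l}f$ are non-negative. Then $D_{v_1+\dots+v_r}f$ is log-concave.
\end{lem}

\begin{proof}
Put $v_0=\eps e$ and $v=v_0+\dots+v_r$. It suffices to show that $D_vf$ is log-concave and to let $\eps\to0^+$. The set where $D_vf$ is positive is the convex set $\{f>0\}$. Fix $x$ in it, and let $T$ be the third derivative of $e^sf$ at $(x,0)$. We must show that $\cH=T(v,\cdot,\cdot)$ is hyperbolic.

If $D_{v_i}f(x)=0$, then $T(v_i,\cdot,\cdot)=0$, and we discard $v_i$. The remaining forms $T(v_i,\cdot,\cdot)$ are hyperbolic. The matrix $P_{ij}=\cH(v_i,v_j)$ has non-negative entries, and $P_{0j}\ge\eps^2D_{v_j}f(x)>0$. Its row sums $d_i=T(v_i,v,v)$ are therefore positive. Applying \eqref{eq:rcs} to each $T(v_i,\cdot,\cdot)$ and summing, we get
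\begin{equation}\label{eq:boch0}
\cH(\xi,\xi)\le\sum_i\frac{\cH(\xi,v_i)^2}{d_i}\qquad\text{for all }\xi .
\end{equation}
The matrix $(P_{ij}/d_i)$ is stochastic, irreducible and reversible. Its eigenvalues $\theta$ are at most $1$, and the eigenvalue $1$ is simple. By \eqref{eq:boch0}, they satisfy $\theta\le\theta^2$. Hence $\langle Pz,z\rangle\le0$ whenever $\sum d_iz_i=0$.

Now let $\cH(\xi,v)=0$, and put $b_i=\cH(\xi,v_i)$. If $Pz'=0$ and $\zeta=\sum z_i'v_i$, then \eqref{eq:boch0} applied to $\xi+t\zeta$ for all real $t$ gives $\cH(\xi,\zeta)=0$. So $b$ is orthogonal to $\ker P$, and $b=Pz$ for some $z$. We have $\sum d_iz_i=\sum b_i=0$. The vector $\eta=\xi-\sum z_iv_i$ is $\cH$-orthogonal to every $v_i$, so $\cH(\eta,\eta)\le0$ by \eqref{eq:boch0}. Therefore $\cH(\xi,\xi)=\langle Pz,z\rangle+\cH(\eta,\eta)\le0$.
\end{proof}

\begin{defn}
The function $f$ is \emph{$m$-Lorentzian along} a set $S\subset E\times\R$ if, for all $v_1,\dots,v_k\in S$, the function $D_{v_1}\cdots D_{v_k}f$ is non-negative when $0\le k\le m$, and log-concave when $0\le k\le m-2$.
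\end{defn}

\begin{lem}\label{l:cone}
If $f$ is $m$-Lorentzian along $S$, then it is $m$-Lorentzian along the convex cone generated by $S\cup\{e\}$.
\end{lem}

\begin{proof}
Since $D_e$ is the identity, we may assume that $S$ contains $e$ and is closed under multiplication by non-negative scalars. Non-negativity follows from multilinearity. For log-concavity, use induction on $k$ and, for fixed $k$, on the number of $v_i$ outside $S$. If $v_1\notin S$, write it as a sum of elements of $S$ and apply Lemma~\ref{l:sum} to $D_{v_2}\cdots D_{v_k}f$. This uses non-negativity up to order $k+2\le m$.
\end{proof}

In particular, it is enough to check condition (i) of Theorem~\ref{t:main} on generators of $C$. This verifies the example of monomials given in the introduction.

\subsection{The induction step}

\begin{prop}\label{p:step}
Let $K$ be smooth, let $k\ge1$, and let $\xi_1,\dots,\xi_k\in\cV$. Suppose that $\xi_1=(p,0)+w$, where $p>0$ on $\s$ and $w=(y,a)$ is a point with $a\ne0$. Assume the following.
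\begin{enumerate}
\item[(a)] For every $u\in\s$, the form $\tau_u=q_u(\cdot,\cdot,\xi_2,\dots,\xi_k)$ is hyperbolic. The numbers $\tau_u(\xi_1,\xi_1)$, $\tau_u(\xi_1,w)$ and $\tau_u(\xi_1,(0,W',0))$ are positive, the last one for every non-zero $W'\ge0$.
\item[(b)] The form $\cH_*=\mu(K;\cdot,\cdot,w,\xi_2,\dots,\xi_k)$ is hyperbolic, and $\cH_*(\xi_1,\xi_1)>0$.
\end{enumerate}
Then $\cH=\mu(K;\cdot,\cdot,\xi_1,\dots,\xi_k)$ is hyperbolic on $\cV$.
\end{prop}

\begin{proof}
Let $X=\s\sqcup\{*\}$. Since $a\ne0$, the formula
$$\xi_z=(p\,z|_{\s},0)+z(*)\,w$$
identifies $C^\infty(X)$ with $\cV$. The constant function $1$ corresponds to $\xi_1$. Give $X$ the measure $\nu$ with density $p(u)\tau_u(\xi_1,\xi_1)$ on $\s$ and mass $\cH_*(\xi_1,\xi_1)$ at $*$. Define
$$\cA z(u)=\frac{\tau_u(\xi_z,\xi_1)}{\tau_u(\xi_1,\xi_1)},\qquad \cA z(*)=\frac{\cH_*(\xi_z,\xi_1)}{\cH_*(\xi_1,\xi_1)}.$$
Then $\cA1=1$. By \eqref{eq:rep} and the symmetry of mixed measures,
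$$\cH(\xi_z,\xi_{z'})=\int_{\s}p\,z'\,\tau_u(\xi_z,\xi_1)\,du+z'(*)\,\cH_*(\xi_z,\xi_1)=\langle\cA z,z'\rangle_\nu .$$
Thus $\cA$ is symmetric. We can also expand the argument $\xi_1$ of $\cH$ instead. Then \eqref{eq:rcs}, applied to each $\tau_u$ and to $\cH_*$, gives
\begin{equation}\label{eq:boch}
\langle\cA z,z\rangle_\nu=\int_{\s}p\,\tau_u(\xi_z,\xi_z)\,du+\cH_*(\xi_z,\xi_z)\le\|\cA z\|_\nu^2 .
\end{equation}

By (a), the map $g\mapsto\tau_u((g,0),\xi_1)$ is a second order differential operator on $\s$ with smooth coefficients and positive definite leading part. So $\cA$ is an elliptic operator on $\s$ up to a symmetric perturbation of finite rank with smooth kernel. Consequently $L^2(\nu)$ has an orthonormal basis of smooth eigenfunctions of $\cA$. By \eqref{eq:boch}, each eigenvalue satisfies $\theta\le0$ or $\theta\ge1$.

We claim that an eigenfunction $z$ with $\theta\ge1$ is constant. Suppose not. After a change of sign, $c=\max_Xz$ is positive. Put $z'=z-c\le0$. At every zero of $z'$ we have
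\begin{equation}\label{eq:max}
\cA z'=(\theta-1)c\ge0 .
\end{equation}
If $z'(*)=0$, then \eqref{eq:rep} gives
$$\cH_*(\xi_{z'},\xi_1)=\int_{\s}p\,z'\,\tau_u(w,\xi_1)\,du<0,$$
contradicting \eqref{eq:max} at $*$. If $z'(*)<0$, then $z'$ vanishes at some $u\in\s$. The function $g=pz'$ attains its maximum $0$ there, so $\nabla g(u)=0$ and $D^2g(u)\le0$. Hence
$$\tau_u(\xi_{z'},\xi_1)\le z'(*)\,\tau_u(w,\xi_1)<0,$$
contradicting \eqref{eq:max} at $u$. This proves the claim.

It follows that $\langle\cA z,z\rangle_\nu\le0$ whenever $z\perp1$. So $\cH$ is non-positive on a hyperplane.
\end{proof}

The strict inequalities in (a) will always be obtained as follows. Suppose that $q_u$, with $k+1$ arguments, is non-negative on a convex cone that contains $e$, all $(0,W',0)$ with $W'\ge0$, and the jets of $w-\eps e$ and of all $\xi_i-\eps e$, for some $\eps>0$. Expanding multilinearly, and evaluating $\cF$ at the jet of $K$, we obtain
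\begin{equation}\label{eq:strict}
\begin{gathered}
\tau_u(\xi_1,\xi_1)\ge\eps^{k+1}\cF>0,\qquad \tau_u(\xi_1,w)\ge\eps^{k+1}\cF>0,\\
\tau_u(\xi_1,(0,W',0))\ge\eps^k\,\cF\operatorname{tr}\big((D^2h_K)^{-1}W'\big)>0 .
\end{gathered}
\end{equation}

\section{Inequalities for Lorentzian Densities}\label{s:char}

\subsection{The characterization}

Theorem~\ref{t:main} is the case of the following result in which the cone lies in $\R^n\times\{0\}$.

\begin{thm}\label{t:general}
Let $m\ge2$, and let $C\subset\R^n\times\R$ be a convex cone such that $C'=C+[0,\infty)e$ has non-empty interior. The following are equivalent.
\begin{enumerate}
\item[(i)] The density $\phi$ is $m$-Lorentzian along $C$.
\item[(ii)] For all pairs $\bL_1,\dots,\bL_k\subset C$, the function $K\mapsto\mu(K;\bL_1,\dots,\bL_k)$ is non-negative if $0\le k\le m$, and log-concave if $0\le k\le m-2$.
\end{enumerate}
Under these conditions, \eqref{eq:AF} holds for $k\le m-2$, with pairs $\bL_0,\dots,\bL_k\subset C$ in place of the $L_i$ and an arbitrary pair in place of $M$.
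\end{thm}

\begin{proof}
Assume (ii). Take the pairs to be points $v_i\in C$, and take $K=x+\delta B$. By \eqref{eq:point}, the mixed measure is the integral of $D_{v_1}\cdots D_{v_k}\phi$ over $K$. Dividing by the volume of $K$ and letting $\delta\to0^+$ gives (i).

Assume (i). By Lemma~\ref{l:cone}, $\phi$ is $m$-Lorentzian along $C'$. Adding a small interior vector of $C'$ moves a pair into the interior of $C'$. So, by Lemma~\ref{l:exist}, we may assume that all bodies are smooth, that all $a_i$ are non-zero, and that $\bL_i-\eps e\subset C'$ for some $\eps>0$.

\emph{The pointwise forms.} Fix $u\in\s$ and consider $\phi(x)\det W$, where $W$ is positive definite on $u^\perp$. A derivative of $\det W$ along rank one matrices $\theta_1\otimes\theta_1,\dots,\theta_j\otimes\theta_j$ is a non-negative multiple of the determinant of a compression of $W$. It is therefore non-negative and log-concave. Products of such functions with derivatives of $\phi$ show that $\phi(x)\det W$ is $m$-Lorentzian along the set of all $(y,0,a)$ with $(y,a)\in C'$ and all $(0,\theta\otimes\theta,0)$. By Lemma~\ref{l:cone}, it is $m$-Lorentzian along
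$$\Gamma=\{(y,W',a):(y,a)\in C',\ W'\ge0\}.$$
Thus $q_u$ is non-negative on $\Gamma$ when it has at most $m$ arguments. The form $q_u(\cdot,\cdot,v_1,\dots,v_j)$ is hyperbolic if $j\le m-2$ and $v_i\in\Gamma$. The jets of $\bL_i-\eps e$ lie in $\Gamma$, because $\nabla h_{L_i}(u)\in L_i$.

\emph{Non-negativity.} Choose $y$ in the interior of $L_1$. Put $w=(y,a_1)$ and $p=h_{L_1}-\langle y,\cdot\rangle>0$. By \eqref{eq:point} and \eqref{eq:rep},
$$\mu(K;\bL_1,\dots,\bL_k)=\int_{\s}p\,q_u(\bL_2,\dots,\bL_k)\,du+\mu_w(K;\bL_2,\dots,\bL_k).$$
The derivatives of $D_w\phi$ along $C'$ are non-negative up to order $m-1$. So induction on $k$, over all densities with non-negative derivatives up to order $k$, shows that the mixed measure is non-negative for $k\le m$. Applying this to the pairs $\bL_i-\eps e$ and expanding, we get
\begin{equation}\label{eq:pos}
\mu(K;\bL_1,\dots,\bL_k)\ge\eps^k\mu(K)>0 .
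\end{equation}

\emph{Hyperbolicity.} We prove by induction on $k$ that $\mu(K;\cdot,\cdot,\bL_1,\dots,\bL_k)$ is hyperbolic for every positive density that is $(k+2)$-Lorentzian along $C'$. The case $k=0$ is \eqref{eq:base}.

For $k\ge1$, apply Proposition~\ref{p:step} with $\xi_i=\bL_i$ and with $p,w$ as above. Condition (a) follows from the properties of the pointwise forms and \eqref{eq:strict}. For (b), the density $D_w\phi\ge\eps\phi$ is positive and $(k+1)$-Lorentzian along $C'$. By \eqref{eq:point} and the induction hypothesis for $\mu_w$, the form $\cH_*$ is hyperbolic. Moreover, $\cH_*(\bL_1,\bL_1)>0$ by \eqref{eq:pos} for $\mu_w$. This completes the induction.

Inequality \eqref{eq:AF} now follows from \eqref{eq:rcs} with $\eta=\bL_0$. Finally, let $K_0,K_1$ be smooth, and put $G(t)=\mu((1-t)K_0+tK_1;\bL_1,\dots,\bL_k)>0$. Inequality \eqref{eq:rcs} with $\eta=e$ and $\xi=(h_{K_1}-h_{K_0},0)$ reads $G'^2\ge GG''$. Hence $G$ is log-concave.
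\end{proof}

\subsection{B\'ezout-type and quermassintegral inequalities}\label{s:cons}

In this subsection we assume condition (i) of Theorem~\ref{t:main}. We fix $k\le m-2$ and a $k$-tuple $\cL$ of compact convex subsets of $C$.

\begin{cor}
For compact convex sets $K\subset\Omega$ and $M,M'\subset C$,
$$\mu(K;\cL)\,\mu(K;M,M',\cL)\le2\,\mu(K;M,\cL)\,\mu(K;M',\cL).$$
\end{cor}

\begin{proof}
For $b>0$, the function $t\mapsto\mu(K+t(M+bM');\cL)$ is log-concave. Since $\mu(K;M,M,\cL)$ and $\mu(K;M',M',\cL)$ are non-negative, this gives
$$2b\,\mu(K;\cL)\,\mu(K;M,M',\cL)\le\big(\mu(K;M,\cL)+b\,\mu(K;M',\cL)\big)^2 .$$
Divide by $2b$ and take the infimum over $b$.
\end{proof}

For volume this is Fenchel's inequality, in which the constant $2$ is optimal.

\begin{cor}
Suppose also that $\Omega$ is the interior of $C$, that $\phi$ is homogeneous of degree $N$, and that $d=n+N\ge k+1$. Then $K\mapsto\mu(K;\cL)^{1/(d-k)}$ is concave. For convex bodies $K,L\subset\Omega$, the numbers
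$$V_j=\frac{\mu(K;L[j])}{d(d-1)\cdots(d-j+1)}$$
satisfy
$$V_{k+1}^{\,d-k}\ge V_k^{\,d-k-1}\mu(L),$$
with equality when $K$ is a dilate of $L$.
\end{cor}

\begin{proof}
The function $G(K)=\mu(K;\cL)$ is log-concave and homogeneous of degree $d-k$. It does not decrease when a compact convex subset of $C$ is added to $K$. The usual rescaling argument then shows that $G^{1/(d-k)}$ is concave and superadditive. Take $\cL=L[k]$, so that $G(L)=d(d-1)\cdots(d-k+1)\mu(L)$. Now differentiate
$$G(K+tL)\ge\big(G(K)^{1/(d-k)}+t\,G(L)^{1/(d-k)}\big)^{d-k}$$
at $t=0$. If $K=\lambda L$, then $V_j=\lambda^{d-j}\mu(L)$, which gives equality.
\end{proof}

The case $k=0$ is the weighted isoperimetric inequality in cones \cite{CRS,MR}, restricted to convex bodies. The cases $k\ge1$ are its analogues for the higher quermassintegrals.

\section{The Gaussian Measure}\label{s:gauss}

\subsection{Real-rooted densities}

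We use the following facts from G\aa rding \cite{Gar}. Let $Q$ be a homogeneous polynomial of degree $d\ge2$ with $Q(e)>0$, such that $t\mapsto Q(v+te)$ has only real roots for every $v$. Let $\Gamma$ be the set of $v$ for which no root is positive; equivalently, all coefficients of this polynomial in $t$ are non-negative. Then:
\begin{itemize}
\item The set $\Gamma$ is a closed convex cone, and the symmetric $d$-linear form of $Q$ is non-negative on $\Gamma^d$.
\item Fixing $d-2$ of its arguments in $\Gamma$ gives a hyperbolic bilinear form.
\item If these arguments lie in the interior of $\Gamma$, the kernel of that form is the set of $v$ with $Q(v+te)=t^dQ(e)$ for all $t$.
\end{itemize}

\begin{defn}
The density $\phi$ is \emph{real-rooted of order $d$} if, for all $x\in\Omega$ and $y\in\R^n$, the polynomial $a\mapsto(a+\partial_y)^d\phi(x)$ has only real roots.
\end{defn}

Differentiating in $a$ shows that order $d$ implies all lower orders. Order $2$ is exactly log-concavity. The Gaussian density $\varphi$ is real-rooted of every order, since for $y\ne0$
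\begin{equation}\label{eq:herm}
(a+\partial_y)^d\varphi(x)=\varphi(x)\,|y|^d\,\He_d\Big(\frac{a-\langle x,y\rangle}{|y|}\Big).
\end{equation}

\begin{lem}\label{l:rr}
Let $\phi$ be real-rooted of order $d\ge2$, let $K$ be smooth, and let $u\in\s$. Then G\aa rding's hypotheses hold for $Q(v)=q_u(v[d])$. Its cone is
$$\Gamma_u=\{v:\ q_u(v[j])\ge0\text{ for }1\le j\le d\},$$
and this cone contains $e$ and all $(0,W',0)$ with $W'\ge0$.
\end{lem}

\begin{proof}
Write $x=\nabla h_K(u)$, $W=D^2h_K(u)$ and $v=(y,W',a)$. The eigenvalues $\kappa_i$ of $W^{-1}W'$ are real, and
$$e^{at}\phi(x+ty)\det(W+tW')=\det W\prod_i(1+t\kappa_i)\;e^{at}\phi(x+ty).$$
On $e^{at}$, multiplication by $t$ is the same as $\partial_a$. Hence
$$Q(v)=\det W\prod_i(1+\kappa_i\partial_a)\big[(a+\partial_y)^d\phi(x)\big].$$
By Rolle's theorem, each operator $1+\kappa_i\partial_a$ preserves real-rootedness in $a$. The description of $\Gamma_u$ follows from $Q(v+te)=\sum_j\binom dj t^{d-j}q_u(v[j])$. The last assertion is immediate from this description.
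\end{proof}

\begin{thm}\label{t:rr}
Let $k\ge1$ and let $\phi$ be real-rooted of order $k+1$. Let $L_0,\dots,L_k$ be $(k+1)$-admissible at a smooth body $K$. For $\eps\ge0$ put $\bL_i=(L_i,\eps)$. Then $\mu(K;\cdot,\cdot,\bL_1,\dots,\bL_k)$ is hyperbolic on $\cV$, and \eqref{eq:AF} holds for every compact convex set $M$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{l:rr} with $d=k+1$. Admissibility says that the jets of the $L_i$ lie in $\Gamma_u$. We may fill unused arguments with $e$. So $q_u$ is non-negative on $\Gamma_u$ when it has at most $k+1$ arguments, and $q_u(\cdot,\cdot,v_1,\dots,v_j)$ is hyperbolic if $j\le k-1$ and $v_i\in\Gamma_u$. Since $h_{L_i}>0$, formula \eqref{eq:rep} shows that every mixed measure of order at most $k+2$ formed from the $L_i$ is non-negative. Therefore
\begin{equation}\label{eq:pos2}
\mu(K;\bL_{i_1},\dots,\bL_{i_j})\ge\eps^j\mu(K)\qquad\text{for }j\le k+2 .
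\end{equation}

Let $\eps>0$. We show by induction on $j\le k$ that $\mu(K;\cdot,\cdot,\bL_1,\dots,\bL_j)$ is hyperbolic. Since $\phi$ is log-concave, the case $j=0$ is \eqref{eq:base}. For $j\ge1$, apply Proposition~\ref{p:step} with $\xi_1=\bL_j$, $p=h_{L_j}$ and $w=\eps e$. Condition (a) follows from the previous paragraph and \eqref{eq:strict}. The form $\cH_*$ equals $\eps\,\mu(K;\cdot,\cdot,\bL_1,\dots,\bL_{j-1})$. So (b) follows from the induction hypothesis and \eqref{eq:pos2}.

The case $\eps=0$ follows by taking a limit. As $\mu(K;L_0,L_0,\cL)\ge0$, inequality \eqref{eq:rcs} gives \eqref{eq:AF} for smooth $M$. Lemma~\ref{l:exist} extends it to all $M$.
\end{proof}

\subsection{Proofs of the Gaussian inequalities}

\begin{proof}[Proof of Theorem~\ref{t:gauss}]
By \eqref{eq:herm} and Theorem~\ref{t:rr}, only the equality case remains. Dilates of $L_0$ clearly give equality.

Conversely, assume strict admissibility, so that the jets of the $L_i$ lie in the interior of $\Gamma_u$. Put $\cH=\gamma_n(K;\cdot,\cdot,\cL)$ and $\tau_u=q_u(\cdot,\cdot,L_2,\dots,L_k)$. Then $\cH(L_0,L_0)>0$ and $\tau_u(L_1,L_1)>0$. If equality holds, then for a suitable $c$ the function $g=h_M-c\,h_{L_0}$ satisfies $\cH(g,L_0)=\cH(g,g)=0$. Since $\cH$ is non-positive on the $\cH$-orthogonal complement of $L_0$, the function $g$ lies in the kernel of $\cH$.

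By \eqref{eq:rep}, $\tau_u(g,L_1)=0$ for every $u$. Hence $\tau_u(g,g)\le0$. But
$$\int_{\s}h_{L_1}\tau_u(g,g)\,du=\cH(g,g)=0 .$$
So $\tau_u(g,g)=0$, and the jet $v$ of $g$ lies in the kernel of $\tau_u$. By G\aa rding's description of this kernel, $q_u(v)=q_u(v,v)=0$. Therefore
$$0=\partial_v^2\log\cF=-|\nabla g(u)|^2-\operatorname{tr}\big[\big((D^2h_K)^{-1}D^2g\big)^2\big].$$
Both terms are non-positive, so $\nabla g=0$. By homogeneity $g=0$, that is, $M=cL_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:quer}]
The class $\mathcal K_R$ is closed under rotations and Minkowski convex combinations. Its smooth members are dense in it: average over rotations with a smooth kernel, and then take a convex combination with $RB$.

Let $K\in\mathcal K_R$ be smooth. Fix $u\in\s$, and write $h=h_K(u)\le R$ and $A=(D^2h_K(u))^{-1}\ge R^{-1}I$. Up to a positive factor, the density of $S^{\gamma_n}_{K+tB}$ at $u$ is
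\begin{equation}\label{eq:dens}
e^{-ht-t^2/2}\det(I+tA).
\end{equation}
Consider the cone $\Gamma_u$ of Lemma~\ref{l:rr} for the body $RB$, with $d=k+1$. The hypothesis on $R$ says that $(u,I,0)\in\Gamma_u$. By convexity of the cone,
$$v=(u,RA,R-h)=(u,I,0)+(0,RA-I,0)+(R-h)e\in\Gamma_u .$$
The restriction of $\cF$ to the line through the jet of $RB$ in the direction $v$ is a positive multiple of \eqref{eq:dens}. Hence $B$ is $(k+1)$-admissible at $K$.

For $\eps>0$, the function $K\mapsto\gamma_n(K;(B,\eps)[k])$ is positive on the smooth members of $\mathcal K_R$, by \eqref{eq:pos2}. It is log-concave there by Theorem~\ref{t:rr} and \eqref{eq:rcs} with $\eta=e$. Letting $\eps\to0^+$ and using Lemma~\ref{l:exist}, we find that $W_k$ is log-concave on $\mathcal K_R$.

Since $W_k$ is rotation invariant, its value on a convex combination of rotated copies of $K$ is at least $W_k(K)$. Such combinations approximate $w_KB$, which proves the last assertion.
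\end{proof}

For $R=\sqrt n-c$, the function $e^{-Rt-t^2/2}(1+t/R)^{n-1}$ tends to $e^{2ct-t^2}$ as $n\to\infty$, together with its derivatives at $0$. The $j$th derivative of the limit is $2^{j/2}\He_j(\sqrt2\,c)$. This gives the range of $R$ stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:tilt}]
Let $\Omega$ be the interior of $RB$ and let $C=\{(y,b):b\ge(R+z_m)|y|\}$. Fix $x\in\Omega$. By \eqref{eq:herm}, the polynomial $Q(y,b)=(b+\partial_y)^m\varphi(x)$ satisfies G\aa rding's hypotheses. Its cone is $\{b-\langle x,y\rangle\ge z_m|y|\}$, which contains $C$.

Let $v_1,\dots,v_k$ be interior points of $C$ and let $f=D_{v_1}\cdots D_{v_k}\varphi$. Then $f>0$ on $\Omega$ for $k\le m$, and the Hessian of $e^sf$ is hyperbolic for $k\le m-2$. Passing to the boundary of $C$ by continuity, we see that $\varphi$ is $m$-Lorentzian along $C$. Since $(L,a)\subset C$ whenever $L\subset B$, Theorem~\ref{t:general} applies. Sets $K$ that touch the boundary of $RB$ are covered by Lemma~\ref{l:exist}.

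If $a<R+z_m$, choose $0<r<R$ with $a-r<z_m$. The polynomial
$$\He_m(a-r+t)=\sum_j\binom mj\He_j(a-r)\,t^{m-j}$$
has a positive root. So $\He_k(a-r)<0$ for some $k\le m$. Take a unit vector $y$, let $L_1=\dots=L_k=\{y\}$, and let $K$ be a small ball centered at $ry$. By \eqref{eq:point} and \eqref{eq:herm}, $\gamma_{n,a}(K;L_1,\dots,L_k)<0$.
\end{proof}

\section{Concluding Remarks}\label{s:rem}

Without a tilt, some condition on curvature is necessary. Let $\phi=e^{-V}$ be log-concave and let $K$ be smooth, with principal curvatures $\kappa_i$ and outer normal $u$. Let $H_\mu=\sum\kappa_i-\langle\nabla V,u\rangle$ be its weighted mean curvature. The ball $B$ is $2$-admissible at $K$ exactly when
\begin{equation}\label{eq:curv}
H_\mu\ge\Big(\sum\kappa_i^2+\nabla^2V(u,u)\Big)^{1/2}\qquad\text{on }\partial K .
\end{equation}
By Theorem~\ref{t:rr}, the weighted surface area is log-concave along every Minkowski segment of smooth bodies satisfying \eqref{eq:curv}.

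In the other direction, the leading part of the operator $g\mapsto q_u(g,B)$ is $\cF\sum_i\kappa_i(H_\mu-\kappa_i)\partial_{ii}g$. Suppose that $H_\mu<\kappa_i$ at some point. Take bounded functions $g$ that are supported near that point and oscillate rapidly in the $i$th principal direction. Then $\mu(K;g,g,B)$ becomes arbitrarily large, while $\mu(K;g,B)$ stays bounded. So log-concavity fails near $K$. For $\gamma_n$ and $K=rB$, this happens as soon as $r^2>n-2$.

We do not know whether the necessary condition $H_\mu\ge\max_i\kappa_i$ is also sufficient. We have also left open the equality cases of \eqref{eq:AF} for bodies that are not smooth. Finally, in view of \cite{EM}, it is natural to ask whether $W_k^{1/(n-k)}$ is concave on the symmetric members of $\mathcal K_R$.

\end{document}
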